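\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sech}{sech}

\title[Sharp stability for the Sobolev inequality]{Sharp stability in distribution and in energy for the Sobolev inequality under a curvature dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

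\begin{document}

\begin{abstract}
We study almost extremal functions for the critical Sobolev inequality on essentially non-branching $\CD(N-1,N)$ spaces. For every real $N>2$, a function with relative deficit $\eps$ has a law within Wasserstein distance $4\sqrt{N\eps}$ of the law of an Aubin--Talenti bubble. The factor $\sqrt N$ is optimal, and a similar bound holds for the joint law of the function and its gradient. On $\RCD$ spaces, and so on Riemannian manifolds, we upgrade this to functional stability with the same exponent $1/2$: the function is close in $W^{1,2}$ to a bubble composed with a $1$-Lipschitz function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the shape of functions that almost saturate the sharp Sobolev inequality under a positive lower bound on the Ricci curvature. Fix a real number $N>2$ and put
\[
p\coloneqq 2^*=\frac{2N}{N-2},\qquad \alpha\coloneqq\frac{N-2}2,\qquad n\coloneqq N-1,\qquad A_N\coloneqq\frac{4}{N(N-2)}.
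\]
Let $\Xdm$ be an essentially non-branching $\CD(N-1,N)$ space. We always assume that $\mm$ is a probability measure with full support. The Sobolev inequality \cite{CM17b} says that, for $u\in W^{1,2}(\X)$,
\begin{equation}\label{eq:sob}
\delta(u)\coloneqq\|u\|_H^2-\|u\|_p^2\ge0,\qquad\text{where }\ \|u\|_H^2\coloneqq \int \big(A_N|\nabla u|^2+u^2\big)\d\mm .
\end{equation}
The model space $I_N$ is $[0,\pi]$ with the probability measure $\mm_N=c_N^{-1}\sin^{n}t\d t$. On it, the positive extremal functions of unit $L^p$ norm are the \emph{Aubin--Talenti bubbles}
\[
v_\ell(t)\coloneqq(\cosh\ell-\sinh\ell\,\cos t)^{-\alpha},\qquad \ell\in\R.
\]
We denote their laws by $\nu_\ell\coloneqq(v_\ell)_\sharp\mm_N$. An \emph{almost extremizer} is a function with
\begin{equation}\label{eq:almost}
\|u\|_p=1,\qquad \|u\|_p^2\ge(1-\eps)A_N\||\nabla u|\|_2^2+\|u\|_2^2 .
\end{equation}
For $\eps<1$ this gives $\delta(u)\le\frac{\eps}{1-\eps}(1-\|u\|_2^2)$.

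Nobili and Violo \cite{NV24} proved by compactness that, on $\RCD(N-1,N)$ spaces, almost extremizers are close in $W^{1,2}$ to bubbles built on the distance from a point. Their result comes with no rate. Fathi and Violo \cite[Theorem 1.1]{FV} obtained a rate at the level of laws. For \emph{integer} $N\ge3$ they showed that \eqref{eq:almost} implies, up to the sign of $u$,
\[
\inf_{\ell>0}W_p(u_\sharp\mm,\nu_\ell)\le C\sqrt{N\eps}.
\]
(Their measure $\mu_A$ is $\nu_\ell$ with $A=e^{\alpha\ell}$.) The absolute constant $C$ comes from the Euclidean theorem of \cite{DEFFL}, which is also the reason for the restriction on $N$. For other $N$ they have no control on the constant. They show that the exponent $1/2$ is sharp, and do not address the factor $\sqrt N$.

Our first result covers all real dimensions and also controls the gradient. Write $\Gamma u\coloneqq(u,\sqrt{A_N}|\nabla u|)$, a map with values in the Euclidean plane.

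\begin{theorem}[Stability in distribution]\label{thm:law}
Let $N>2$ be real and let $\Xdm$ be an essentially non-branching $\CD(N-1,N)$ space. Let $u\in W^{1,2}(\X)$ with $\|u\|_p=1$. After possibly replacing $u$ by $-u$, there is $\ell\ge0$ such that
\begin{equation}\label{eq:law}
W_p(u_\sharp\mm,\nu_\ell)^2\le13N\delta(u),\qquad
W_2\big((\Gamma u)_\sharp\mm,(\Gamma v_\ell)_\sharp\mm_N\big)^2\le14N\delta(u).
\end{equation}
In particular \eqref{eq:almost} implies, up to the sign of $u$,
\begin{equation}\label{eq:four}
\inf_{\ell>0}W_p(u_\sharp\mm,\nu_\ell)\le4\sqrt{N\eps}.
\end{equation}
\end{theorem}

Let $\mathcal W_N(\eps)$ be the supremum of the left-hand side of \eqref{eq:four}, taken with the better sign, over all spaces as above and all $u$ satisfying \eqref{eq:almost}. The next statement shows that $\sqrt N$ is the right order, and that the best constant tends to $1/2$ when $\eps\to0$ and then $N\to\infty$.

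\begin{proposition}\label{prop:opt}
For every real $N>2$,
\[
\frac{N(N-2)}{4(N+2)}\le\liminf_{\eps\to0}\frac{\mathcal W_N(\eps)^2}{\eps}\le\limsup_{\eps\to0}\frac{\mathcal W_N(\eps)^2}{\eps}\le\frac{N+4}4 .
\]
\end{proposition}

An estimate on laws does not say how the values of $u$ are arranged in $\X$. Our second theorem does, and it keeps the exponent $1/2$.

\begin{theorem}[Stability in energy]\label{thm:fun}
Let $N>2$ be real and let $\Xdm$ be an $\RCD(N-1,N)$ space. Let $u\in W^{1,2}(\X)$ satisfy $\|u\|_p=1$ and $\delta(u)\le\delta$ for some $\delta>0$. After possibly replacing $u$ by $-u$, there are $\ell\ge0$ and a $1$-Lipschitz function $\phi:\X\to(0,\pi)$ such that
\begin{equation}\label{eq:fun}
\|u-v_\ell\circ\phi\|_H+W_p\big((v_\ell\circ\phi)_\sharp\mm,\nu_\ell\big)\le C_N\sqrt\delta,
\end{equation}
where $C_N$ depends only on $N$.
\end{theorem}

This is an inequality of Bianchi--Egnell type \cite{BE}, uniform over all $\RCD(N-1,N)$ spaces and all concentration scales. It implies $W_p(u_\sharp\mm,\nu_\ell)\le C_N\sqrt\delta$, so its exponent is sharp by Proposition \ref{prop:opt}. In a weaker norm, $\phi$ can be replaced by a distance function. By a \emph{signed distance} from a closed set $F\neq\emptyset$ we mean a continuous function $\sfd_F$ with $|\sfd_F|=\sfd(\cdot,F)$.

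\begin{corollary}\label{cor:dist}
In the setting of Theorem \ref{thm:fun}, with $\delta\le1$, there are $t_0\in(0,\pi)$ and a signed distance $\sfd_F$ such that $t_0+\sfd_F$ takes values in $[0,\pi]$ and
\[
\int\big||u|^{p}-v_\ell(t_0+\sfd_F)^{p}\big|\d\mm\le C_N\sqrt\delta .
\]
\end{corollary}

The closest earlier estimates that involve the distance from a point, or the diameter, have exponents that degenerate with the dimension. This is the case for $\pi-{\rm diam}(\X)\le C_N\eps^{1/N}$ in \cite[Theorem 1.4]{NV25} and for the quantitative Obata theorem \cite{CMS}. In infinite dimension, Mai and Ohta \cite{MO} compare almost isoperimetric sets with level sets of a $1$-Lipschitz function, and Bertrand and Fathi \cite{BF} control the gradient and the law of eigenfunctions. For non-integer dimensions, Bianchi--Egnell inequalities with non-explicit constants appear in \cite{Seu,dOS}. Li and Wei \cite{LW} adapt \cite{DEFFL} to Caffarelli--Kohn--Nirenberg inequalities, with constants depending on the weights.

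\begin{remark}
We do not determine the best constant in \eqref{eq:four}. We also do not know whether Theorem \ref{thm:fun} holds with $C_N=C\sqrt N$, or without the Hilbertian assumption.
\end{remark}

\medskip
\noindent\textbf{Strategy}
\medskip

The reduction of Theorem \ref{thm:law} to $I_N$ by rearrangement is the idea of \cite{FV}. On $I_N$ we argue directly, without using \cite{DEFFL}. The deficit has an exact expression in terms of the monotone transport from $\mm_N$ to $|u|^p\mm_N$. This is a one-dimensional form of the transport method of \cite{CNV}, which was used for radial stability in \cite{CFMP}. A weighted Poincar\'e inequality turns this expression into a bound on the distance from the bubbles.

For Theorem \ref{thm:fun}, rearrangement shows that $u$ almost satisfies the pointwise gradient bound of a bubble. We then project $u$ onto the functions $v_\ell\circ\phi$ with $\phi$ $1$-Lipschitz. The stationarity condition says that $\phi$ is a Kantorovich potential, so it can be localized on needles \cite{Kla,CM17a}. We choose the weight in the projection so that the curvature bound gives a sign to the first variation of the energy on every needle. The error is then quadratic and can be absorbed.

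\section{Useful background}

\subsection{Sobolev calculus and curvature}
We refer to \cite{GP} for Sobolev calculus and to \cite{CM17a} for the $\CD$ condition. The spaces we consider are compact and geodesic. An $\RCD$ space is a $\CD$ space on which $W^{1,2}$ is a Hilbert space. Such a space is essentially non-branching \cite{RS}. On it Lipschitz functions are dense in $W^{1,2}$, and for them $|\nabla\psi|$ equals the pointwise slope a.e.\ \cite{Che}. We write $\langle\cdot,\cdot\rangle_H$ for the scalar product associated with $\|\cdot\|_H$.

The L\'evy--Gromov inequality \cite{CM17a,CM18} holds on essentially non-branching $\CD(N-1,N)$ spaces. It says that if $\mm(E)=\mm_N([0,t])$ then ${\rm Per}(E)\ge c_N^{-1}\sin^nt$. In integrated form, if $\mm(E)\ge\mm_N([0,t])$ with $t>0$, then the closed $s$-neighbourhood of $E$ has measure at least $\mm_N([0,t+s])$.

\subsection{The model space}
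The Laplacian of $I_N$ has eigenvalues $j(j+N-1)$, $j\ge0$, and its eigenfunctions are polynomials of degree $j$ in $\cos t$ \cite{BGL}. Define $s\in\R$ by $\cos t=-\tanh s$, and set $\hat u(s)\coloneqq u(t)\sech^\alpha s$. Then $c_N=\int_\R\sech^N$ and
\begin{equation}\label{eq:cyl}
\|u\|_p^p=\frac1{c_N}\int_\R|\hat u|^p,\qquad
\|u\|_H^2=\frac{A_N}{c_N}\int_\R(\hat u'^2+\alpha^2\hat u^2),\qquad
u'^2\d\mm_N=(\hat u'+\alpha\hat u\tanh s)^2\frac{{\rm d}s}{c_N}.
\end{equation}
Translating $\hat u$ preserves both norms. We call this operation a \emph{conformal translation} of $u$. Since $\hat v_\ell=\sech^\alpha(\cdot+\ell)$, it permutes the bubbles. The bubbles satisfy
\begin{equation}\label{eq:EL}
A_N(v_\ell''+n\cot t\,v_\ell')=v_\ell-v_\ell^{p-1}.
\end{equation}
Finally, \eqref{eq:cyl} contains the Hardy inequality
\begin{equation}\label{eq:hardy}
\int \frac{u^2}{\sin^2t}\d\mm_N=\frac1{c_N}\int_\R\hat u^2\le\frac{N}{N-2}\|u\|_H^2 .
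\end{equation}

\subsection{Localization}
\begin{theorem}[{\cite[Theorem 5.1 and its proof]{CM17a}}]\label{thm:loc}
Let $\Xdm$ be an essentially non-branching $\CD(N-1,N)$ space. Let $f$ be a bounded Borel function and let $\phi$ be a $1$-Lipschitz function such that
\begin{equation}\label{eq:kant}
\int f\phi\d\mm\le\int f\psi\d\mm\qquad\text{for all $1$-Lipschitz $\psi$.}
\end{equation}
Then $f=0$ a.e.\ outside the non-branched transport set $\mathcal T$ of $\phi$. This set is partitioned into transport rays $\X_q$, called needles, with a disintegration $\mm|_{\mathcal T}=\int\mm_q\d\mathfrak q$. For a.e.\ $q$, the function $\phi$ maps $\X_q$ isometrically onto an interval with endpoints $t_-<t_+$. In the coordinate $t=\phi$ we have $\mm_q=h\d t$, where $h>0$ on $(t_-,t_+)$,
\[
(h^{1/n})''+h^{1/n}\le0\ \text{ in distributions,}\qquad\text{and}\qquad\int_{t_-}^{t_+}fh\d t=0 .
\]
\end{theorem}

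We need two standard complements. First, on a.e.\ needle,
\begin{equation}\label{eq:order}
\Sigma(t)\coloneqq\int_{t_-}^tfh\ge0\qquad\text{for all }t\in[t_-,t_+].
\end{equation}
Indeed, by \eqref{eq:kant} an optimal plan from $f_+\mm$ to $f_-\mm$ moves mass along needles in the direction of increasing $\phi$. So $f$ has non-negative integral over the intersection of $\{\phi<t\}$ with any measurable union of needles.

Second, let $\X$ be $\RCD$, let $r$ be Lipschitz, and let $r'$ be its derivative along the needles. Then
\begin{equation}\label{eq:der}
|r'|\le|\nabla r|,\qquad r'=\langle\nabla\phi,\nabla r\rangle\qquad\text{a.e.\ in }\mathcal T.
\end{equation}
The inequality holds because $|\nabla r|$ is the slope. Applied to $\phi+\theta r$ it gives $(1+\theta r')^2\le1+2\theta\langle\nabla\phi,\nabla r\rangle+\theta^2|\nabla r|^2$ for all rational $\theta$, and the identity follows.

\section{Rearrangement in metric spaces}

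Let $\Xdm$ be an essentially non-branching $\CD(N-1,N)$ space and let $u\in W^{1,2}(\X)$. Let $u^*$ be the non-increasing function on $I_N$ with $u^*_\sharp\mm_N=u_\sharp\mm$. The P\'olya--Szeg\H o inequality \cite{NV25} states that $u^*\in W^{1,2}(I_N)$ and
\[
\delta_0\coloneqq A_N\Big(\int|\nabla u|^2\d\mm-\int|(u^*)'|^2\d\mm_N\Big)\ge0 .
\]
Thus $\delta(u)=\delta_0+\delta(u^*)$. The term $\delta_0$ controls the gradient of $u$ as follows.

\begin{lemma}\label{lem:grad}
For every Borel function $\Theta\ge0$ with $\Theta(u)\in L^2(\mm)$,
\[
A_N\int\big(|\nabla u|-\Theta(u)\big)^2\d\mm\le\delta_0+A_N\int\big(|(u^*)'|-\Theta(u^*)\big)^2\d\mm_N .
\]
\end{lemma}
\begin{proof}
After expanding the squares, it suffices to show $\int\Theta(u)|\nabla u|\d\mm\ge\int\Theta(u^*)|(u^*)'|\d\mm_N$. By monotone convergence we may assume that $\Theta$ is bounded. Let $\Xi$ be a primitive of $\Theta$. The coarea formula \cite{Mir} and the L\'evy--Gromov inequality give
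\[
\int|\nabla\Xi(u)|\d\mm\ge\int_\R{\rm Per}(\{\Xi(u)>y\})\d y\ge\int_\R{\rm Per}(\{\Xi(u^*)>y\})\d y=\int|\Xi(u^*)'|\d\mm_N .
\]
The chain rule concludes the proof.
\end{proof}

There is a Borel function $\Theta_*\ge0$ with $\Theta_*(u^*)=|(u^*)'|$ a.e. Indeed, put $\Theta_*(y)=|(u^*)'(t)|$ if $t$ is the only preimage of $y$ and $u^*$ is differentiable at $t$, and put $\Theta_*(y)=0$ otherwise.

\section{Quantitative stability in distribution}

\subsection{The one-dimensional inequality}

\begin{theorem}\label{thm:1d}
Let $N>2$ be real and let $u\in W^{1,2}(I_N)$ with $\|u\|_p=1$. Then
\begin{equation}\label{eq:1d}
\|u\|_H^2-\max_{\ell\in\R}\langle u,v_\ell\rangle_H^2\le\tfrac{13}2N\delta(u).
\end{equation}
If $\ell$ attains the maximum and $\langle u,v_\ell\rangle_H\ge0$, then $\|u-v_\ell\|_H^2\le13N\delta(u)$.
\end{theorem}

\begin{proof}
The function $O(\ell)\coloneqq\langle u,v_\ell\rangle_H=\int uv_\ell^{p-1}\d\mm_N$ is continuous, vanishes at infinity and satisfies $|O|\le1$. So the maximum exists. The last assertion follows from \eqref{eq:1d}, because $\|u\|_H^2+1-2O\le2(\|u\|_H^2-O^2)$ when $0\le O\le1$.

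Polynomials in $\cos t$ are dense. We may therefore assume that $u$ is smooth, has finitely many zeros, and does not vanish at $0$ or $\pi$. After a conformal translation, $|\hat u|^p$ has the same mass on both sides of the origin. With $\bar u\coloneqq\int u\d\mm_N=O(0)$, we shall prove that
\[
\mathcal H\coloneqq\|u\|_H^2-\bar u^2\le\tfrac{13}2N\delta(u).
\]

\emph{Step 1: a weighted Poincar\'e inequality.} The argument is the usual one for estimates of this type; compare \cite{CW}. Let $h=\sin^n$, $U(t)=\int_0^t(u-\bar u)h$ and $\Omega^{-1}=\frac N2+\frac{N^2}4\cot^2t$. Since $U=O(\sin^Nt)$, integration by parts gives
\[
0\le\int_0^\pi\frac{(U'-\frac N2U\cot t)^2}h=\int_0^\pi\frac{U'^2}h-\int_0^\pi\frac{U^2}{\Omega h}.
\]
Also $\int U'^2/h=-\int u'U$. By Cauchy--Schwarz, $\int(u-\bar u)^2h=\int U'^2/h\le\int\Omega u'^2h$. Computing $A_N+\Omega$, we obtain
\begin{equation}\label{eq:wp}
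\mathcal H\le NA_N\int\frac{u'^2}{2+(N-2)\cos^2t}\d\mm_N .
\end{equation}

\emph{Step 2: a formula for the deficit.} Define $S:\R\to\R$ by $\int_0^{S(z)}|\hat u|^p=\int_0^z\sech^N$, and put
\[
k=\frac{|\hat u(S)|^p}{\sech^Nz},\qquad Y=k^{n/N},\qquad y=k^{-1/N}=Y^{-1/n},\qquad x=\tanh z,\qquad\xi=\tanh S .
\]
The function $k$ is continuous and tends to $1$ at infinity. Away from its finitely many zeros, $S'=1/k$ and
\[
|\hat u|(S)\sqrt{S'}=y\sech^\alpha z,\qquad|\hat u|'(S)\sqrt{S'}=\alpha\Big(\frac{Y'}n-xY\Big)\sech^\alpha z .
\]
In particular $S$ and $Y$ are locally absolutely continuous. Let $\sigma$ be the probability measure proportional to $\sech^{N-2}z\d z$. We have $A_N\alpha^2c_{N-2}/c_N=n/N$, so \eqref{eq:cyl} becomes
\[
N\|u\|_H^2=n\int\Big[\Big(\frac{Y'}n-xY\Big)^2+y^2\Big]\d\sigma .
\]
Since $(x\sech^{N-2})'=(1-nx^2)\sech^{N-2}$, every bounded $Z$ with $Z'\in L^2(\sigma)$ satisfies
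\begin{equation}\label{eq:sq}
n\int\Big(\frac{Z'}n-xZ\Big)^2\d\sigma=\int\Big(\frac{Z'^2}n+Z^2\Big)\d\sigma .
\end{equation}
Hence $D\coloneqq N\delta(u)=D_1+D_2$, where
\[
D_1=\int\Big(\frac{Y'^2}n+(Y-1)^2\Big)\d\sigma,\qquad D_2=\int R\d\sigma,\qquad R=2(Y-1)+n(y^2-1).
\]
From $Y-1\ge-n(y-1)$ and $n(y^2-1)\ge-2\log Y$ we get
\begin{equation}\label{eq:R}
R\ge n(y-1)^2\ \text{ everywhere},\qquad R\ge(1-Y)^2\ \text{ where }Y\le1.
\end{equation}

Set $[F]^2\coloneqq n\int\frac{F^2}{2+(N-2)\xi^2}\d\sigma$. In the new variables \eqref{eq:wp} reads $\sqrt{\mathcal H}\le[Y'/n-xY+y\xi]$. Therefore
\begin{equation}\label{eq:three}
\sqrt{\mathcal H}\le[Y'/n-x(Y-1)]+[(y-1)\xi]+[\xi-x].
\end{equation}
By \eqref{eq:sq} the first term is at most $\sqrt{D_1/2}$. By \eqref{eq:R} and $2+(N-2)\xi^2\ge N\xi^2$, the second is at most $\sqrt{D_2/N}$. Their sum is at most $\sqrt D$. We claim that
\begin{equation}\label{eq:claim}
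[\xi-x]^2\le\tfrac{12}5D.
\end{equation}
Since $(1+\sqrt{12/5})^2<13/2$, the claim completes the proof. To prove it we estimate the contribution of $z>0$, the other half-line being symmetric. All integrals in the next two steps are over $(0,\infty)$.

\emph{Step 3: the region $\xi<x$.} Let $\zeta=(x-\xi)_+$ and $\beta=(1-1/k)_+$. Note that $\beta\le2(Y-1)_+$. From
\[
(x-\xi)'=(1-\xi^2)(1-1/k)-(x+\xi)(x-\xi)
\]
we get $\zeta'+x\zeta\le\beta$. Multiply by $\zeta/x$ and integrate by parts. There is no boundary term, because $\zeta\le x$. We find
\[
\int\Big(\frac1{2x^2}+\frac n2\Big)\zeta^2\d\sigma\le\int\frac{\zeta\beta}x\d\sigma\le\int\Big(\frac{\zeta^2}{2x^2}+\frac{\beta^2}2\Big)\d\sigma .
\]
So this region contributes at most $\frac n2\int\zeta^2\d\sigma\le2\int(Y-1)_+^2\d\sigma$ to $[\xi-x]^2$.

\emph{Step 4: the region $\xi>x$.} Let $m(z)=\min\{1,\min_{[0,z]}k\}$, so that $\xi\le\tanh(z/m)$. For $0<\mu\le1$,
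\[
\partial_\mu\big(x\coth(z/\mu)\big)=\frac{xz}{\mu^2\sinh^2(z/\mu)}\le\frac{xz}{\sinh^2z}\le\sech z .
\]
Integrating over $\mu\in(m,1)$ gives $1-x/\xi\le(1-m)\sech z$. Put $\eta=(1-Y)_+$ and $\eta^*(z)=\max_{[0,z]}\eta$. Bernoulli's inequality gives $1-m\le\frac Nn\eta^*$. So this region contributes at most
\[
\frac nN\int(1-m)^2\sech^2z\d\sigma\le2\int(\eta^*)^2\sech^2z\d\sigma .
\]
Now $\eta^*(z)^2\le\eta(z)^2+2\int_0^z|\eta\eta'|$. Also $\int_z^\infty\sech^N\le\frac{c_N}2\sech^Nz$, because $\cosh(z+s)\ge\cosh z\cosh s$ for $s\ge0$. Finally $c_N^2\le c_{N-1}c_N=2\pi/n$. By Fubini's theorem,
\[
\int(\eta^*)^2\sech^2z\d\sigma\le\int\big(\eta^2+c_N|\eta\eta'|\big)\d\sigma\le\int\Big(\frac65\,\frac{\eta'^2}n+\Big(1+\frac{5\pi}{12}\Big)\eta^2\Big)\d\sigma\le\frac65\int\Big(\frac{\eta'^2}n+2\eta^2\Big)\d\sigma .
\]
By \eqref{eq:R}, the integrand of $D$ is at least $\eta'^2/n+2\eta^2+(Y-1)_+^2$. Adding the two regions proves \eqref{eq:claim}.
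\end{proof}

\subsection{Proof of the main stability result}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Apply Theorem \ref{thm:1d} to $u^*$. We have $(-u)^*(t)=-u^*(\pi-t)$ and $v_\ell(\pi-t)=v_{-\ell}(t)$. So, after changing the sign of $u$ if necessary, we may assume that $O(\ell)=\int u^*v_\ell^{p-1}\d\mm_N$ is non-negative at a maximum point of $|O|$. Since $u^*$ is non-increasing, $O(|\ell|)\ge O(-|\ell|)$. Hence there is $\ell\ge0$ with
\begin{equation}\label{eq:star}
\|u^*-v_\ell\|_H^2\le13N\delta(u^*).
\end{equation}
The coupling $(u^*,v_\ell)_\sharp\mm_N$ and \eqref{eq:sob} give the first inequality in \eqref{eq:law}.

By Lemma \ref{lem:grad}, $\Gamma u$ is within $\sqrt{\delta_0}$ in $L^2(\mm)$ of the map $(u,\sqrt{A_N}\Theta_*(u))$. That map has the same law as $\Gamma u^*$. So the second distance in \eqref{eq:law} is at most
\[
\sqrt{\delta_0}+\sqrt{13N\delta(u^*)}\le\sqrt{(13N+1)\delta(u)}\le\sqrt{14N\delta(u)}.
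\]

It remains to prove \eqref{eq:four}. The map $\ell\mapsto\nu_\ell$ is continuous, so we may allow $\ell=0$. If $N\eps\ge1/4$, the bound follows from $W_p\le2$. Otherwise $\eps<1/8$ and $13\delta(u)\le\frac{104}7\eps<16\eps$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $e$ be the multiple of $\cos^2t-\frac1{N+1}$ with $\|e\|_2=1$. It is an eigenfunction on $I_N$ with eigenvalue $2(N+1)$. For small $\theta>0$ put $U_\theta=(1+\theta e)/\|1+\theta e\|_p$. Since $p-2=NA_N$,
\[
\delta(U_\theta)=A_N(N+2)\theta^2+o(\theta^2).
\]
If $\|U_\theta-v_\lambda\|_2=O(\theta)$ then $\lambda=O(\theta)$, and so $v_\lambda=1+\alpha\lambda\cos t+O(\theta^2)$. Testing with $e$ gives $\inf_\lambda\|U_\theta-v_\lambda\|_2\ge\theta-o(\theta)$.

Fix $\ell>0$, and let $u_\theta$ be the image of $U_\theta$ under the conformal translation that sends $1$ to $v_\ell$. As functions of $\cos t\in[-1,1]$, the $u_\theta$ converge in $C^1$ to $v_\ell$, whose derivative in this variable is positive. Hence $u_\theta$ is positive and decreasing in $t$ for small $\theta$. Monotone couplings are optimal, so for all $\lambda\ge0$
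\[
W_p((u_\theta)_\sharp\mm_N,\nu_\lambda)=\|u_\theta-v_\lambda\|_p=\|U_\theta-v_{\lambda-\ell}\|_p\ge\theta-o(\theta).
\]
For $-u_\theta$ the distance stays bounded away from zero. The function $u_\theta$ satisfies \eqref{eq:almost} with
\[
\eps=\frac{\delta(U_\theta)}{A_N\|u_\theta'\|_2^2}=\frac{A_N(N+2)\theta^2}{1-\|v_\ell\|_2^2}(1+o(1)),
\]
and this takes all small positive values. Let $\theta\to0$ and then $\ell\to\infty$. Since $\|v_\ell\|_2\to0$, we get the lower bound. For integer $N$ these examples are radial functions on the round sphere.

The upper bound is the local computation of \cite{BE}. Apply a conformal translation to $u^*$ so that the maximum in \eqref{eq:1d} is attained at $\ell=0$. Up to sign, the resulting function is $c+r$, with $c\ge0$ and $r$ orthogonal to $1$ and $\cos t$. By \eqref{eq:1d}, $\|r\|_H\to0$ uniformly as $\eps\to0$. Taylor's formula gives $1=c^2+(p-1)\|r\|_2^2+o(\|r\|_H^2)$, and the spectrum gives $(p-1)\|r\|_2^2\le\frac N{N+4}\|r\|_H^2$. Thus $\delta(u^*)\ge(\frac4{N+4}-o(1))\|r\|_H^2$ and $1-c=O(\|r\|_H^2)$. So \eqref{eq:star} holds with $\frac{N+4}4+o(1)$ in place of $13N$.
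\end{proof}

\section{Stability in energy on \texorpdfstring{$\RCD$}{RCD} spaces}

In this section $\X$ is an $\RCD(N-1,N)$ space. Unless stated otherwise, $C$ denotes constants that depend only on $N$. In particular they do not depend on $\ell$.

For $\ell>0$ write $a=\cosh\ell$, $b=\sinh\ell$, $v=v_\ell$, and let $J_\ell=[e^{-\alpha\ell},e^{\alpha\ell}]$ be the range of $v$. For $y\in J_\ell$ put
\[
z=y^{1/\alpha},\qquad Q(z)=(e^\ell-z)(z-e^{-\ell})=b^2-(z-a)^2,\qquad\Phi(y)=\Phi_\ell(y)\coloneqq\alpha y\sqrt{Q(z)}.
\]
Set $\Phi=0$ outside $J_\ell$. This function expresses the slope of the bubble through its value:
\begin{equation}\label{eq:Phi}
-v'(t)=\Phi(v(t))=\alpha b\sin t\;v(t)^{p/2},\qquad \tfrac p2=1+\tfrac1\alpha .
\end{equation}
Both $J_\ell$ and $\Phi_\ell$ increase with $\ell$, and $\Phi_\ell\to\infty$ locally uniformly in $(0,\infty)$ as $\ell\to\infty$. On $J_\ell$ we have $0\le Q\le2(a-1)z\le2bz$, $|Q'|\le2b$ and $Q''<0$. Differentiating $\Psi\coloneqq\Phi^2=\alpha^2y^2Q(z)$, we deduce
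\begin{equation}\label{eq:Psi}
|\Psi'(y)|\le Cb\,y^{p/2},\qquad\Psi''(y)\le Cb\,y^{1/\alpha}\qquad(y\in J_\ell).
\end{equation}

The core of the argument is the following statement.

\begin{proposition}\label{prop:proj}
There is $\omega_N>0$ with the following property. Let $\ell>0$ and let $u$ be a Lipschitz function on $\X$ with values in the interior of $J_\ell$. Set
\[
g\coloneqq(|\nabla u|-\Phi_\ell(u))_+,\qquad\omega\coloneqq\delta(u)+(\|u\|_p-1)^2+\|g\|_2^2 .
\]
If $\omega\le\omega_N$, there is a $1$-Lipschitz function $\phi:\X\to(0,\pi)$ with $\|u-v_\ell\circ\phi\|_H^2\le C\omega$.
\end{proposition}

Let $u$ be as in the proposition, and let $\phi:\X\to(0,\pi)$ be $1$-Lipschitz. Put
\begin{equation}\label{eq:f}
w\coloneqq v_\ell\circ\phi,\qquad r\coloneqq u-w,\qquad f\coloneqq\frac{r\,w^{p/2}}{\sin\phi}.
\end{equation}
We call $\phi$ \emph{$\ell$-stationary} if $f$ and $\phi$ satisfy \eqref{eq:kant}.

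\subsection{Estimates on needles}
In this subsection $\phi$ is $\ell$-stationary, and we use the needles given by Theorem \ref{thm:loc}. Outside $\mathcal T$ we have $r=0$ a.e., and so $|\nabla r|=0$ a.e.\ by locality. On a needle, $w=v(t)$ and $[t_-,t_+]\subset(0,\pi)$. The function $j\coloneqq h^{1/n}$ is concave, so $h$ is absolutely continuous on $[t_-,t_+]$. We write $\gamma\coloneqq j'/j$.

The first lemma explains the choice of $f$. For an exact solution of the Euler--Lagrange equation it would be an equality.

\begin{lemma}\label{lem:sign}
We have $\langle w,r\rangle_H\ge\int w^{p-1}r\d\mm$.
\end{lemma}
\begin{proof}
By \eqref{eq:der} it suffices to show that $I\coloneqq\int(A_Nv'r'+vr-v^{p-1}r)h\d t\ge0$ on a.e.\ needle. By \eqref{eq:Phi}, $v'r=-\alpha bf\sin^2t$. Using \eqref{eq:EL} and integrating by parts,
\[
\frac I{A_N\alpha b}=-\big[fh\sin^2t\big]_{t_-}^{t_+}+n\int fh\,G\d t,\qquad G\coloneqq\gamma\sin^2t-\sin t\cos t .
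\]
The function $\Sigma$ in \eqref{eq:order} is non-negative, vanishes at $t_\pm$, and has continuous derivative $fh$. So $fh\ge0$ at $t_-$ and $fh\le0$ at $t_+$, and the boundary term is non-negative.

The curvature bound reads $\gamma'\le-1-\gamma^2$. It gives, in distributions,
\[
G'\le-(\gamma\sin t-\cos t)^2\le0 .
\]
Every truncation $G_M=\max\{-M,\min\{G,M\}\}$ is therefore non-increasing, and $\int\Sigma'G_M\d t=-\int\Sigma\d G_M\ge0$. Since $Gh$ is integrable, we can let $M\to\infty$.
\end{proof}

Next comes a one-sided Poincar\'e inequality.

\begin{lemma}\label{lem:cheeger}
On a.e.\ needle, $\displaystyle\int|f|h\d t\le C\int\big(r'+\Phi'(w)r\big)_-\,w^{p/2}h\d t$.
\end{lemma}
\begin{proof}
Let $P(t)=a-b\cos t=P(0)+2b\sin^2(t/2)$, which is increasing. Let $\mu$ be the measure on $[t_-,t_+]$ with density $\rho=v^ph=P^{-N}j^n$. Let $M(t)$ be the smaller of the two masses of $\mu$ to the left and to the right of $t$. We claim that
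\begin{equation}\label{eq:M}
M(t)\le C\rho(t)\sin t\qquad\text{for a.e.\ }t.
\end{equation}
Fix $t$ and write $\gamma=\gamma(t)$. By concavity, $0\le j(s)\le j(t)(1+\gamma(s-t))$.

If $\gamma\sin t\le-2$, the part of the needle to the right of $t$ has length at most $\frac12\sin t$, and $\rho\le\rho(t)$ there. If $\gamma\sin t\ge2$, the part to the left has length at most $\frac12\sin t\le t/2$. There $j\le j(t)$ and $P\ge P(t/2)\ge P(t)/4$. In both cases \eqref{eq:M} follows.

Suppose now that $|\gamma|\sin t<2$. If $t\ge\pi/2$, the part to the right has length at most $\frac\pi2\sin t$, and $\rho\le C\rho(t)$ there. If $t<\pi/2$ and $P(t)\le2P(0)$, the same holds for the part to the left. In the remaining case $t<\pi/2$ and $P(t)\le bt^2$. For $s\ge t$ we then have $P(s)\ge2bs^2/\pi^2$ and $j(s)\le\pi j(t)s/t$. Hence $\rho(s)\le C\rho(t)(s/t)^{-N-1}$, and the mass to the right is at most $Ct\rho(t)$. This proves \eqref{eq:M}.

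Put $\psi=r/(w^{p/2}\sin t)$. Then $\psi\rho=fh$, and \eqref{eq:Phi} gives
\[
\psi'=\frac{r'+\Phi'(w)r}{w^{p/2}\sin t}.
\]
Let $t_*$ be the median of $\mu$. By \eqref{eq:order},
\[
\int\psi'M\d t=\int\psi\,{\rm sign}(t-t_*)\d\mu=-2\Sigma(t_*)\le0 .
\]
Since $\int\psi\d\mu=0$, it follows that
\[
\int|\psi|\d\mu\le2\int|\psi-\psi(t_*)|\d\mu\le2\int|\psi'|M\d t\le4\int(\psi')_-M\d t .
\]
We conclude by \eqref{eq:M}.
\end{proof}

\begin{lemma}\label{lem:L1}
We have $\displaystyle\int|r|w^{p-1}\d\mm\le C\int\big(g\,w^{p/2}+|\nabla r||r|^{p/2}+|r|^p\big)\d\mm$.
\end{lemma}
\begin{proof}
On a needle, $u'\ge-|\nabla u|\ge-\Phi(u)-g$ and $w'=-\Phi(w)$. Hence
\begin{equation}\label{eq:rprime}
r'\ge\Phi(w)-\Phi(u)-g .
\end{equation}
We bound $E\coloneqq(r'+\Phi'(w)r)_-$ pointwise. Let $\eta\in(0,1/2)$ be a parameter, and let $C_\eta$ denote constants depending on $N$ and $\eta$.

Suppose first that $|r|\le\eta w$. Using $2\Phi(u)\Phi(w)\le\Psi(u)+\Psi(w)$, and then \eqref{eq:Psi} and \eqref{eq:Phi},
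\[
\Phi(u)-\Phi(w)-\Phi'(w)r\le\frac{\Psi(u)-\Psi(w)-\Psi'(w)r}{2\Phi(w)}\le\frac{Cr^2}{w\sin t}.
\]
By \eqref{eq:rprime}, $E\le g+C\eta|r|/\sin t$.

For $|r|>\eta w$ we put $z=w^{1/\alpha}$ and use
\[
\frac{w\Phi'(w)}{\Phi(w)}=1+\frac1{2\alpha}\Big(\frac z{z-e^{-\ell}}-\frac z{e^\ell-z}\Big),\qquad\frac{\Phi(w)}w=\alpha\sqrt{Q(z)}\le\alpha b .
\]
If $r>\eta w$, then $u\in J_\ell$ forces $z\le(1+\eta)^{-1/\alpha}e^\ell$. Since $b\le e^\ell$, we get $-\Phi'(w)\le C_\eta z$.

If $r<-\eta w$, then $u\in J_\ell$ forces $e^{-\ell}\le(1-\eta)^{1/\alpha}z$. Hence $\Phi'(w)\le C_\eta\Phi(w)/w$. When $z\ge a$, this is at most $C_\eta z$. When $z<a$, we use that $Q$ is increasing below $a$, so that $\Phi(u)/u\le\Phi(w)/w$. By \eqref{eq:rprime},
\[
|r|\Phi(w)/w\le\Phi(w)-\Phi(u)\le r'+g .
\]

In all cases with $|r|>\eta w$ we have found $E\le C_\eta(g+|\nabla r|+|r|w^{1/\alpha})$, and there $w\le|r|/\eta$. Altogether,
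\[
E\,w^{p/2}\le C\eta|f|+C_\eta\big(g\,w^{p/2}+|\nabla r||r|^{p/2}+|r|^p\big).
\]
Insert this in Lemma \ref{lem:cheeger}, fix $\eta=\eta(N)$ small enough to absorb the first term, and integrate over the needles. Finally $|f|\ge|r|w^{p-1}$, because $\sin t\le a-b\cos t$.
\end{proof}

These lemmas combine into an a priori estimate.

\begin{lemma}\label{lem:apriori}
There is $\kappa=\kappa(N)\in(0,1)$ such that, if $\omega\le1$ and $\|r\|_p\le\kappa$, then $\|r\|_H^2\le C\omega$.
\end{lemma}
\begin{proof}
We have $\|u\|_p\le2$ and $\|w\|_p\le3$. Put $B=\int(w^{p-2}r^2+|r|^p)\d\mm$. Elementary pointwise inequalities give
\[
\frac2p\big(\|u\|_p^p-\|w\|_p^p\big)\le2\int w^{p-1}r\d\mm+CB,\qquad\big(\|u\|_p^{p/2}-\|w\|_p^{p/2}\big)^2\le\|u^{p/2}-w^{p/2}\|_2^2\le CB .
\]
The function $\Lambda(s)=\frac2p(s^p-1)-(s^2-1)$ satisfies $0\le\Lambda(s)\le C(s^{p/2}-1)^2$ on $[0,3]$. By Lemma \ref{lem:sign} and the Sobolev inequality for $w$,
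\begin{align*}
\|r\|_H^2&=\|u\|_H^2-\|w\|_H^2-2\langle w,r\rangle_H\le\delta(u)+\|u\|_p^2-\|w\|_p^2-2\int w^{p-1}r\d\mm\\
&\le\delta(u)+\Lambda(\|w\|_p)-\Lambda(\|u\|_p)+CB\le C(\omega+B).
\end{align*}
Let $L=\int|r|w^{p-1}\d\mm$. Lemma \ref{lem:L1} and \eqref{eq:sob} give $L\le C(\sqrt\omega+\kappa^{p/2}\|r\|_H)$. With $\vartheta=\frac{p-2}{p-1}$, the inequalities of H\"older and Young give, for every $\theta>0$,
\[
B\le L^\vartheta\|r\|_p^{2-\vartheta}+\|r\|_p^p\le C_\theta L^2+(\theta+\kappa^{p-2})\|r\|_H^2 .
\]
Choose $\theta$ and then $\kappa$ small, depending on $N$, and absorb the terms containing $\|r\|_H^2$.
\end{proof}

\subsection{Construction of the projection}
The projection problem is not convex, so we have to find a stationary function with $\|r\|_p\le\kappa$. We do this by letting the parameter of the bubble vary.

\begin{proof}[Proof of Proposition \ref{prop:proj}]
For $\lambda\ge\ell$ set $\tau_\lambda=v_\lambda^{-1}\circ u$. Since $|(v_\lambda^{-1})'|=1/\Phi_\lambda$, there is $\ell'>\ell$ such that $\tau_{\ell'}$ is $1$-Lipschitz. By compactness there is $\theta>0$ such that $2\theta\le\tau_\lambda\le\pi-2\theta$ for all $\lambda\in[\ell,\ell']$.

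Let $\mathcal K$ be the set of $1$-Lipschitz functions with values in $[\theta,\pi-\theta]$. It is compact and convex in $L^2(\mm)$. Let $\Pi$ be the nearest point projection onto $\mathcal K$, and let $\chi$ be the one from $\R$ onto $[\ell,\ell']$. For $(\lambda,\phi)\in[\ell,\ell']\times\mathcal K$, define $r$ and $f$ by \eqref{eq:f} with $\lambda$ in place of $\ell$. The map
\[
(\lambda,\phi)\longmapsto\big(\chi(\lambda+\|r\|_p-\kappa),\ \Pi(\phi-f)\big)
\]
is continuous. By Schauder's theorem it has a fixed point $(\lambda,\phi)$, and this satisfies
\begin{equation}\label{eq:vi}
\int f(\psi-\phi)\d\mm\ge0\qquad\text{for all }\psi\in\mathcal K .
\end{equation}

Observe that $f$ has the sign of $\phi-\tau_\lambda$. Let $\psi$ be the truncation of $\phi$ to $[2\theta,\pi-2\theta]$. Then $f(\psi-\phi)<0$ wherever $\psi\ne\phi$, so \eqref{eq:vi} forces $2\theta\le\phi\le\pi-2\theta$. For any $1$-Lipschitz $\psi$ we thus have $\phi+s(\psi-\phi)\in\mathcal K$ for small $s>0$. Hence $\phi$ is $\lambda$-stationary.

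If $\|r\|_p>\kappa$, the first component of the fixed point equation gives $\lambda=\ell'$. But then \eqref{eq:vi} with $\psi=\tau_{\ell'}$ gives $\phi=\tau_{\ell'}$, that is $r=0$, a contradiction. So $\|r\|_p\le\kappa$.

Since $\Phi_\lambda\ge\Phi_\ell$, replacing $\ell$ by $\lambda$ does not increase $\omega$. Lemma \ref{lem:apriori} therefore yields $\|r\|_H^2\le C\omega$. If $\omega_N$ is small enough this gives $\|r\|_p<\kappa$, and the first component of the fixed point equation then gives $\lambda=\ell$.
\end{proof}

\subsection{Proof of the functional estimates}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
Choose the sign of $u$ and $\ell\ge0$ as in \eqref{eq:star}, and write $v=v_\ell$. It suffices to bound the first term in \eqref{eq:fun}. The second is then controlled by \eqref{eq:sob} and \eqref{eq:law}.

We may assume that $\delta$ is small in terms of $N$, since otherwise a constant $\phi$ with $v\circ\phi=1$ works. We may also assume that $\ell>0$, since for $\ell=0$ we have $\|u-1\|_H^2=\delta_0+\|u^*-1\|_H^2\le C\delta$.

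We claim that
\begin{equation}\label{eq:lip}
\Phi(v(t))-\Phi(y)\le C\,\frac{|y-v(t)|}{\sin t}\qquad\text{for all }y\in\R,\ t\in(0,\pi).
\end{equation}
It is enough to consider $y\in J_\ell$. The bound $Q\le2bz$ and \eqref{eq:Phi} give $\Phi(v)\sin t\le2\alpha v$, which settles the case $|y-v|\ge v/2$. Otherwise we use $\Phi(v)-\Phi(y)\le|\Psi(v)-\Psi(y)|/\Phi(v)$ together with \eqref{eq:Psi} and \eqref{eq:Phi}.

Apply Lemma \ref{lem:grad} with $\Theta=\min\{\Phi,\Theta_*\}$. Using \eqref{eq:lip}, \eqref{eq:hardy} and \eqref{eq:star}, we find
\begin{equation}\label{eq:eik}
\begin{aligned}
\int(|\nabla u|-\Phi(u))_+^2\d\mm&\le C\delta_0+\int\big(|(u^*)'|-\Phi(u^*)\big)_+^2\d\mm_N\\
&\le C\delta_0+C\int\Big(|(u^*-v)'|^2+\frac{(u^*-v)^2}{\sin^2t}\Big)\d\mm_N\le C\delta .
\end{aligned}
\end{equation}

Let $u_1$ be the truncation of $u$ to $J_\ell$. Since $\Phi=0$ outside $J_\ell$, \eqref{eq:eik} bounds $\||\nabla(u-u_1)|\|_2^2$, and it also holds with $u_1$ in place of $u$. Moreover $\|u-u_1\|_2\le\|u^*-v\|_2$. Thus $\|u-u_1\|_H^2\le C\delta$.

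Now approximate $u_1$ in $W^{1,2}$ by Lipschitz functions with values in the interior of $J_\ell$. This can be done by truncating Lipschitz approximations and taking convex combinations with the constant $1$. As $\Phi$ is bounded and continuous, we obtain such a function $\tilde u$ with
\[
\|\tilde u-u\|_H^2+\|(|\nabla\tilde u|-\Phi(\tilde u))_+\|_2^2\le C\delta .
\]
In particular $(\|\tilde u\|_p-1)^2\le C\delta$. The parallelogram identity and the convexity of $\|\cdot\|_p^2$ give
\[
\delta(\tilde u)\le\delta(\tilde u)+\delta(2u-\tilde u)\le2\delta(u)+2\|\tilde u-u\|_H^2\le C\delta .
\]
Proposition \ref{prop:proj}, applied to $\tilde u$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
Let $\phi$ be given by Theorem \ref{thm:fun} and put $w=v_\ell\circ\phi$. Define
\[
t_0=\inf\{t>0:\ \mm(\{\phi\le t\})\ge\mm_N([0,t])\}\in[\min\phi,\max\phi].
\]
The sets $E_-=\{\phi\le t_0\}$ and $E_+=\{\phi\ge t_0\}$ satisfy $\mm(E_-)\ge\mm_N([0,t_0])$ and $\mm(E_+)\ge\mm_N([t_0,\pi])$. Since $\X$ is geodesic, $\sfd_F\coloneqq\sfd(\cdot,E_-)-\sfd(\cdot,E_+)$ is a signed distance from $F=\{\phi=t_0\}$. Put $\tilde\phi=t_0+\sfd_F$.

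Apply the integrated L\'evy--Gromov inequality to $E_-$ and to $E_+$. It shows that $(\tilde\phi-t_0)_\pm$ are stochastically dominated by $(t-t_0)_\pm$ on $I_N$. In particular $0\le\tilde\phi\le\pi$. Let $V=v_\ell^p$ and $c=V(t_0)$. Since $\phi$ is $1$-Lipschitz, it lies between $t_0$ and $\tilde\phi$ at every point. As $V$ is monotone,
\begin{align*}
\int|V(\tilde\phi)-V(\phi)|\d\mm&=\int\big(|V(\tilde\phi)-c|-|V(\phi)-c|\big)\d\mm\\
&\le\int|y^p-c|\d\nu_\ell(y)-\int|w^p-c|\d\mm\le C\,W_p(w_\sharp\mm,\nu_\ell)\le C\sqrt\delta .
\end{align*}
In the last line we used an optimal coupling, H\"older's inequality and $\|w\|_p\le C$. Finally, $\int||u|^p-w^p|\d\mm\le C\|u-w\|_p\le C\sqrt\delta$.
\end{proof}

\medskip
\noindent\textbf{Notation.} $T_\sharp\mu$ is the push-forward of $\mu$ by $T$, and $W_q$ is the $q$-Wasserstein distance. The norm $\|\cdot\|_q$ is the $L^q$ norm for the reference measure of the space on which the function is defined. We write $s_\pm=\max\{\pm s,0\}$, except that $t_\pm$ and $E_\pm$ denote the endpoints and the sets introduced above.

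\end{document}
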